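\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,booktabs,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\Wtwo}{\mathsf{W}_2}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1} (#2).}
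\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The price of tolerance for OT distances]{The price of tolerance for optimal transport distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, how finely the $p$-Wasserstein distance $\Wp$ between two arbitrary distributions on the unit ball of $\R^d$, $d>2p$, can be resolved from $n$ observations of each, as a function of the size $t$ of the distance. Resolution is measured by the smallest $\eps$ for which $\Wp\le t$ can be tested against $\Wp\ge t+\eps$. Recent work of Kato and Wang gives the rate $t^{1-\alpha}n^{-\alpha/d}$, $\alpha=p\wedge2$, for estimating distances above $n^{-1/d}$. We show that below this threshold the rate is
\[
n^{-1/(2p)}+n^{-3/(2d)}+(t^\alpha/n)^{1/(d+\alpha)}.
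\]
Thus the difficulty peaks at $t\asymp n^{-1/d}$, and small distances can be certified at a polynomially finer scale than thresholding the empirical distance allows. The same rates, with $p=2$, hold for the quadratic Gromov--Wasserstein distance; at $t=0$ this gives the minimax rate for testing equality up to isometry. For both distances we construct an honest confidence interval that attains the optimal rate at every $t$ simultaneously. The upper bound rests on a quadratic statistic whose weights are obtained by optimally routing the sampling noise through the estimated geometry of the distributions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Optimal transport (OT) distances are often computed in order to show that two distributions are close: a generative model and its target, a simulator and an experiment, or two shapes. How much can be shown depends on how large the distance is. Let $\mu,\nu$ be probability measures on the unit ball of $\R^d$, each observed through $n$ independent draws, and put $\alpha=p\wedge2$. For $d>2p$, Kato and Wang \cite{KW} proved that the minimax risk for estimating $\Wp(\mu,\nu)$ over the class $\{\Wp\ge t\}$ is
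\begin{equation}\label{eq:KW}
n^{-1/d}\wedge\big(t^{1-\alpha}n^{-\alpha/d}\big)
\end{equation}
up to logarithmic factors, and that the empirical estimator attains it. They also proved an analogue for the quadratic Gromov--Wasserstein distance $\GW$.

A worst case over $\{\Wp\ge t\}$ can only grow as $t$ decreases, and \eqref{eq:KW} is constant once $t\le n^{-1/d}$. It is therefore silent about distances below $n^{-1/d}$, where the empirical distance may consist almost entirely of bias. This is the range that matters for certifying closeness, and it is wide when $d$ is large. The question behind \eqref{eq:KW} thus remains open:
\begin{quote}
If the distance is about $t$, how finely can the data resolve it, and can one procedure do so for all $t$?
\end{quote}
We formalize resolution by \emph{tolerant testing}. Let $\eps_n^*(t)$ be the smallest $\eps$ such that $\Wp\le t$ can be tested against $\Wp\ge t+\eps$. Theorem \ref{thm:W} shows that, for every $p\ge1$ and $d>2p$, $\eps_n^*(t)$ agrees up to logarithmic factors with
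\begin{equation}\label{eq:rho}
\rho_n(t):=\begin{cases}
n^{-1/(2p)}+n^{-3/(2d)}+(t^\alpha/n)^{1/(d+\alpha)},& 0\le t\le n^{-1/d},\\
t^{1-\alpha}n^{-\alpha/d},& t>n^{-1/d}.
\end{cases}
\end{equation}
No smoothness or absolute continuity is assumed. The rate \eqref{eq:KW} is the nonincreasing branch of this profile. The other branch increases from the rate of exact two-sample testing to the global estimation rate $n^{-1/d}$. Equivalently, for $K\ge2$, the number of observations needed to distinguish $\Wp\le\eps/K$ from $\Wp\ge\eps$ is
\[
\eps^{-d}K^{-\alpha}+\eps^{-2d/3}+\eps^{-2p}
\]
up to powers of $\log(1/\eps)$. Theorem \ref{thm:GW} gives the same profile, with $p=2$, for $\GW$. Corollary \ref{cor:CI} provides, for either distance, one confidence interval that is valid for all $(\mu,\nu)$ and has length $\rho_n(w)$, up to logarithmic factors, when the true distance is $w$.

The main difficulty is the upper bound for $p>1$. The usual route to Wasserstein tests compares the masses of cells of side $h$, one scale at a time. A pair with $\Wp\le t$ can have total cell discrepancy of order $t/h$, because mass may drift across cell boundaries. A pair with $\Wp\ge\eps$ may have discrepancy only $(\eps/h)^p$, because mass may have to jump between isolated clusters. At coarse scales the null can therefore look \emph{more} discrepant than the alternative, and both discrepancies can lie below the noise level. The two cases differ in whether there is mass along the way to relay the transport.

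Our test learns this geometry. We first express $\Wp^p$ through potentials whose slope is small where the measures have mass (Lemma \ref{lem:lin}). We then build a quadratic form, which may be viewed as the energy of an electrical network. Its conductances solve a convex problem that routes the \emph{sampling noise} at least cost (Lemma \ref{lem:design}). The optimality conditions give pointwise control of both the slopes and the currents produced by any vector of the size of the noise. The bound on slopes controls the null, and the bound on currents controls the alternative.

For the lower bound, we hide many light, highly discrepant cells behind a few heavy cells whose discrepancy is cheap to transport. For $\GW$, we show that it is equivalent, with universal constants, to a $\Wtwo$ distance modulo rotations between lifted measures (Lemma \ref{lem:lift}). The lift has to be estimated, so tolerance is used even when $t=0$.

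\subsection{Literature review}
Rates for the empirical estimator were obtained in \cite{FG,CRLVP,MNW} for $\Wp$ and in \cite{ZGMS} for $\GW$. Global minimax lower bounds for $\Wp$ appear in \cite{NWR,MNW}. The closest work on the dependence on the size of the distance is \cite{KW}. For $t>n^{-1/d}$, our upper bounds are those recorded there. Our lower bounds in that range restate theirs for testing, and use their devices of adding atoms, translating, and dilating.

Wasserstein testing has been studied for the exact null $t=0$. See \cite{DNNR,DLW} for $p=1$, and \cite{LKP} for minimax separation radii on compact metric spaces, with and without privacy. We claim no novelty for the value of $\eps_n^*(0)$ under $\Wp$. We are not aware of earlier minimax results for $0<t\ll n^{-1/d}$, or of a minimax testing rate for $\GW$ at $t=0$; see Table \ref{tab}.

\begin{table}[htbp]
\centering\small
\caption{Sources of the rates in \eqref{eq:rho}.}\label{tab}
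\begin{tabular}{@{}lll@{}}
\toprule
Size of the distance & $\Wp$, $d>2p$ & $\GW$, $d\ge5$\\
\midrule
$t=0$ & \cite{DNNR,LKP} & Theorem \ref{thm:GW}\\
$0<t\le n^{-1/d}$ & Theorem \ref{thm:W} & Theorem \ref{thm:GW}\\
$t>n^{-1/d}$ & \cite{KW} (estimation) & \cite{KW} (estimation)\\
\bottomrule
\end{tabular}
\end{table}

For total variation on a finite set, the tradeoff between tolerance and sample size was determined in \cite{CJKL}, from which we borrow the phrase in our title. Tolerant testing in Gaussian and density models is studied in \cite{KMWB}. Our statistics at fine scales are weighted $\ell_2$ statistics in the spirit of \cite{CDVV,CJKL}. Our priors combine the heavy--light construction of \cite{Val} with moment matching \cite{LNS,WY}. Lemma \ref{lem:design} is a nonlinear relative of the equivalence theorem for $A$-optimal designs \cite{Puk} and of Lewis weights \cite{Lew}. The link between testing and honest confidence sets is classical \cite[Chapter 8]{GN}.

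\subsection{Organization}
Section \ref{sec:prelim} sets up the problem, and Section \ref{sec:main} states the results. Section \ref{sec:W} proves Theorem \ref{thm:W}, except for the construction of the test, which occupies Section \ref{sec:test}. Sections \ref{sec:GW} and \ref{sec:CI} prove Theorem \ref{thm:GW} and Corollary \ref{cor:CI}.

\subsection{Notation}
Let $\Ball_d$ be the closed unit ball of $\R^d$ and $e_1,\dots,e_d$ the coordinate vectors. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum norm. Throughout,
\[
\ell=\log n,\qquad r=n^{-1/d},\qquad \alpha=p\wedge2,\qquad p'=p/(p-1),
\]
and $n$ is larger than a constant. Constants depend only on $p$ and the dimensions, unless stated otherwise. We write $a\lesssim b$ if $a\le Cb$, and $a\lessapprox b$ if $a\le\ell^Cb$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Distances and empirical estimators}
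With infima taken over couplings $\pi$ of $(\mu,\nu)$,
\[
\Wp^p(\mu,\nu)=\inf_\pi\int\|x-y\|^p\,d\pi,\qquad
\GW^2(\mu,\nu)=\inf_\pi\iint\big(\|x-x'\|^2-\|y-y'\|^2\big)^2d\pi\,d\pi .
\]
We consider two settings, and write $\sfD$ for the distance in either.
\begin{itemize}
\item[(W)] $\sfD=\Wp$, $p\ge1$, $d>2p$, and $\mu,\nu$ are supported in $\Ball_d$.
\item[(G)] $\sfD=\GW$, $\mu$ and $\nu$ are supported in $\Ball_{d_x}$ and $\Ball_{d_y}$, and $d:=d_x\wedge d_y\ge5$. Here we put $p=\alpha=2$.
\end{itemize}
The data are two independent i.i.d.\ samples of size $n$ from $\mu$ and $\nu$, with empirical measures $\hat\mu_n,\hat\nu_n$. In both settings, with $w=\sfD(\mu,\nu)$,
\begin{equation}\label{eq:plugin}
\E\big|\sfD(\hat\mu_n,\hat\nu_n)-w\big|\lesssim r\wedge(w^{1-\alpha}r^\alpha);
\end{equation}
see Theorems 3.1 and 3.3 in \cite{KW}, and \cite{FG,ZGMS}. We also use Lemma 6.1 in \cite{KW}: if $\nu_b$ is the image of $\nu$ under $y\mapsto by$ and $\sfA(\mu)=\iint\|x-x'\|^4d\mu\,d\mu$, then
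\begin{equation}\label{eq:dilation}
\GW^2(\mu,\nu_b)=b^2\,\GW^2(\mu,\nu)+(1-b^2)\big(\sfA(\mu)-b^2\sfA(\nu)\big).
\end{equation}

\subsection{Critical separation}
For $t\ge0$, let $\eps_n^*(t)$ be the infimum of all $\eps>0$ for which some test satisfies
\[
\sup_{\sfD(\mu,\nu)\le t}\Prob_{\mu,\nu}(\text{reject})+\sup_{\sfD(\mu,\nu)\ge t+\eps}\Prob_{\mu,\nu}(\text{accept})\le\frac13 .
\]
We call two priors on pairs $(\mu,\nu)$ \emph{indistinguishable} if the induced laws of the data are within $0.1$ in total variation. This property is preserved when fixed Markov kernels are applied to $\mu$ and to $\nu$. Suppose that two indistinguishable priors give probability at least $0.9$ to $\{\sfD\le t\}$ and to $\{\sfD\ge t+\eps\}$, respectively. Then the two errors of any test sum to at least $0.7$, so that $\eps_n^*(t)\ge\eps$.

\section{Main results}\label{sec:main}
\subsection{Wasserstein distance}
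Recall the rate $\rho_n$ from \eqref{eq:rho}.

\begin{theorem}[Local rates for $\Wp$]\label{thm:W}
In setting \textup{(W)}, there are constants $C,t_0,n_0>0$ such that, for $n\ge n_0$ and $0\le t\le t_0$,
\begin{equation}\label{eq:main}
(\log n)^{-C}\rho_n(t)\le\eps_n^*(t)\le(\log n)^C\rho_n(t).
\end{equation}
\end{theorem}

For example, let $p=2$ and $d=8$. The rate is $n^{-3/16}$ at $t=0$ and $n^{-3/20}$ at $t=n^{-1/4}$. It peaks at $n^{-1/8}$ when $t=n^{-1/8}$, and falls to $n^{-1/4}$ for fixed $t$. We have not optimized the logarithmic factors, and we do not treat unequal sample sizes.

\begin{remark}[The empirical distance]
If $\mu=\nu$ is uniform, then $\Wp(\hat\mu_n,\hat\nu_n)\ge cr$ with probability at least $0.9$. A valid test that compares this statistic with a fixed threshold must therefore accept two point masses at distance $cr/2$. So it needs $\eps\gtrsim r$ for all $t\le cr/4$, which is polynomially suboptimal when $t$ is polynomially smaller than $r$.
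\end{remark}

\begin{remark}[The case $d\le2p$]
Here the empirical estimator has risk $\lessapprox n^{-1/(2p)}$ by \cite{FG}. The two-point argument in Section \ref{sec:Wlower} gives $\eps_n^*(t)\gtrsim n^{-1/(2p)}$ for $t\le cn^{-1/(2p)}$. Hence small distances are polynomially easier than the worst case exactly when $d>2p$.
\end{remark}

\subsection{Quadratic Gromov--Wasserstein distance}
\begin{theorem}[Local rates for $\GW$]\label{thm:GW}
In setting \textup{(G)}, there are constants $C,t_0,n_0>0$ such that \eqref{eq:main} holds for $n\ge n_0$ and $0\le t\le t_0$. In particular, the minimax separation for testing whether $\mu$ and $\nu$ agree up to an isometry is $n^{-1/4}\vee n^{-3/(2d)}$, up to logarithmic factors.
\end{theorem}

Only the smaller dimension enters the exponents, and the covariance matrices may be singular.

\subsection{Confidence intervals}
\begin{corollary}\label{cor:CI}
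In either setting, write $w=\sfD(\mu,\nu)$. There is a constant $C$ such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] There is an interval $\hat I$, computed from the data alone, such that for every $(\mu,\nu)$, with probability at least $0.95$, it contains $w$ and has length at most $\ell^C\rho_n(w)$.
\item[(ii)] Let $\hat I$ be any interval with coverage at least $0.95$ for every $(\mu,\nu)$. For each $t\le t_0$ there is a pair with $w\le t$ for which, with probability at least $1/5$, $\hat I$ contains $[w,\,t+\ell^{-C}\rho_n(t)]$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{thm:W}}\label{sec:W}
\subsection{Preliminaries}
The lower bounds for both distances use the following priors.

\begin{proposition}\label{prop:priors}
There is a constant $C_*$ such that the following holds with $t_*=r\ell^{-C_*}$. For each $0\le t\le t_*$, there are a number $h$ with
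\[
h\ge\ell t,\qquad h\gtrapprox n^{-3/(2d)}+(t^\alpha/n)^{1/(d+\alpha)},
\]
and indistinguishable priors $\sfP_0,\sfP_1$ on pairs of measures in $\frac18\Ball_d$, with these properties.
\begin{enumerate}
\item[(i)] Under $\sfP_0$, with probability at least $0.95$, some coupling moves mass only parallel to $e_2$ and has $\int\|x-y\|^pd\pi\le(t/16)^p$.
\item[(ii)] Under $\sfP_1$, with probability at least $0.95$, $\mu\{x:\dist(x,\spt\nu)\ge h/4\}\gtrsim1$. The difference of the means of $\mu$ and $\nu$ is always parallel to $e_2$.
\item[(iii)] There is a nonrandom probability measure $\bar\mu$ such that, under both priors and for each bounded $f$, both $\int f\,d\mu$ and $\int f\,d\nu$ equal $\int f\,d\bar\mu+O_{\Prob}(n^{-1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=\lceil\ell\rceil$ and $c_0n^{-1/2}\le\lambda\le L^{-8}$, where $c_0$ is a small constant.

\step{1}{Construction of random measures}
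Put $k=\lceil2n/\lambda\rceil$. Place $k$ segments of length $h\asymp(\lambda/n)^{1/d}$ in $\frac18\Ball_d$, parallel to $e_2$ and at mutual distances at least $h$. Let $U_j^\pm$ be the uniform laws on the two halves of the $j$th segment. For parameters with $|\delta_j|\le m_j$ and $\lambda\le m_j\le1$, define
\[
\tilde\mu=\sum_j\Big(\frac{m_j+\delta_j}2U_j^++\frac{m_j-\delta_j}2U_j^-\Big),\qquad
\tilde\nu=\sum_j\Big(\frac{m_j-\delta_j}2U_j^++\frac{m_j+\delta_j}2U_j^-\Big).
\]
Let $T=\sum_jm_j\ge2n$, $\mu=\tilde\mu/T$ and $\nu=\tilde\nu/T$. The monotone coupling within segment $j$ moves each point by at most $Ch|\delta_j|/m_j$. Together these couplings have cost
\begin{equation}\label{eq:segcost}
\lesssim \frac{h^p}{n}\sum_jm_j(|\delta_j|/m_j)^p.
\end{equation}

Under $\sfP_i$, the pairs $(m_j,\delta_j)$ are i.i.d.\ with a law $\Theta_i$. The laws chosen below are symmetric in $\delta$, give $m$ the same mean, of order $\lambda$, and satisfy $\Theta_1\{|\delta|=m=\lambda\}\ge1/2$. These facts imply (ii) and (iii). Indeed, under $\sfP_1$, with probability at least $0.95$, we have $T\lesssim n$ and at least $k/4$ segments have $|\delta_j|=m_j=\lambda$. On such a segment, half of the $\mu$-mass is at distance at least $h/4$ from $\spt\nu$. Next, $\tilde\mu$ and $\tilde\nu$ have one and the same mean measure under both priors, and their integrals of a bounded function have variance $\lesssim k\,\E m^2\lesssim n$.

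Independent Poisson processes with intensities $\tilde\mu,\tilde\nu$ each have at least $n$ points with probability $1-o(1)$. On this event, $n$ randomly selected points of each form samples from $\mu$ and $\nu$. So it suffices to bound the total variation between the Poisson experiments. A sufficient statistic for segment $j$ is a pair $(N^+,N^-)$ of independent Poisson variables with means $m_j\pm\delta_j$.

\step{2}{Moment matching}
Let $\kappa=L^{-2}$ if $p\le2$, and $\kappa=L^2\sqrt\lambda$ if $p>2$. Then $\lambda\le\kappa\le L^{-2}$. Put $S=[L^{-2},1]\times[-\kappa,\kappa]$, and let $P(m,\delta)$ be a polynomial of degree at most $L$. Chebyshev's extremal bound in the variable $m$ gives $|P(\lambda,\delta)|\lesssim\sup_S|P|$ for $|\delta|\le\kappa$. Applying Markov's polynomial inequality twice in $\delta$, we obtain
\[
\Big|\frac{P(\lambda,\lambda)+P(\lambda,-\lambda)}2-P(\lambda,0)\Big|\lesssim\frac{\lambda^2L^4}{\kappa^2}\sup_S|P|.
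\]
By the Hahn--Banach theorem, the linear functional on the left is represented by a signed measure $\varsigma=\varsigma_+-\varsigma_-$ on $S$ with $|\varsigma|(S)\lesssim\lambda^2L^4/\kappa^2\le\lambda$. We may take $\varsigma$ symmetric in $\delta$. Let $\Theta_0$ be proportional to $\varsigma_+$ plus a unit mass at $(\lambda,0)$. Let $\Theta_1$ be proportional to $\varsigma_-$ plus masses $1/2$ at $(\lambda,\pm\lambda)$. These laws have the properties listed in Step 1, and their moments agree up to degree $L$.

Expand the exponential in
\[
\Prob(N^+=i,N^-=j)=\E\Big[e^{-2m}\frac{(m+\delta)^i(m-\delta)^j}{i!\,j!}\Big].
\]
The terms of degree at most $L$ are the same under both laws. Hence the total variation for one segment is at most $\sum_{s>L}4^s/s!=o(n^{-2})$. Since $k\lesssim n^{3/2}$, the priors are indistinguishable.

Under $\Theta_0$, the mean of $m(|\delta|/m)^p$ is $\lesssim L^8\lambda^2$ if $p\le2$, and $\lesssim\lambda(L^4\sqrt\lambda)^p$ if $p>2$. By \eqref{eq:segcost} and Markov's inequality, there is a constant $C_0$ such that, with probability at least $0.95$, the cost is at most $(t_\lambda/16)^p$, where
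\[
t_\lambda=\ell^{C_0}(\lambda/n)^{1/d}\lambda^{1/\alpha}.
\]

\step{3}{A null without discrepancy}
For $\lambda=c_0n^{-1/2}$ we use different laws. Both put mass $\lambda$ at $(1,0)$. The law $\Theta_0$ puts the remaining mass at $(\lambda,0)$, and $\Theta_1$ splits it equally between $(\lambda,\pm\lambda)$. Then $\mu=\nu$ under $\sfP_0$. The two probabilities of $(N^+,N^-)=(i,j)$ agree if $i+j\le1$, and otherwise differ by at most $(2\lambda)^{i+j}/(i!j!)$. Both are at least $\lambda e^{-2}/(i!j!)$. So the $\chi^2$-divergence for one segment is $\lesssim\lambda^3$. As $k\lambda^3\lesssim c_0^2$, the priors are indistinguishable when $c_0$ is small. Here $h\asymp n^{-3/(2d)}$.

\step{4}{Choice of $\lambda$}
Solve $t_\lambda=t$. Then
\[
(\lambda/n)^{1/d}=\big((t\ell^{-C_0})^\alpha/n\big)^{1/(d+\alpha)},\qquad\lambda\le(t/r)^{\alpha d/(d+\alpha)}.
\]
For large $C_*$ and $t\le t_*$, this gives $\lambda\le L^{-8}$ and $(\lambda/n)^{1/d}\ge\ell^2t$. Use Step 2 if $\lambda\ge c_0n^{-1/2}$, and Step 3 otherwise.
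\end{proof}

\subsection{Lower bound}\label{sec:Wlower}
Suppose first that $t\le t_*$. Proposition \ref{prop:priors} gives $\Wp\le t$ under $\sfP_0$ and $\Wp\gtrsim h\ge\ell t$ under $\sfP_1$, so $\eps_n^*(t)\gtrsim h$. Next, let $\nu$ be uniform on $\{\pm e_1\}$, and let $\mu$ either equal $\nu$ or have weights $1/2\pm\theta$ with $\theta=cn^{-1/2}$. For small $c$ these two pairs are indistinguishable, and the second has $\Wp=2\theta^{1/p}$. If $\theta^{1/p}\ge t$, we obtain $\eps_n^*(t)\gtrsim n^{-1/(2p)}$. Otherwise $n^{-1/(2p)}\lesssim h$. In both cases $\eps_n^*(t)\gtrapprox\rho_n(t)$.

For $t_*<t\le t_0$, take the priors for $t_*$, for which $h\ge\ell t_*\gtrapprox r$. We shift the distance as in \cite{KW}.

If $p\le2$, define $\vartheta$ by $\vartheta2^{-p}=t^p-t_*^p$; then $\vartheta\le1/2$ for small $t_0$. Put
\[
\mu'=(1-\vartheta)\mu+\vartheta\delta_{e_1},\qquad\nu'=(1-\vartheta)\nu+\vartheta\delta_{e_1/2}.
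\]
On the event in (i), $\Wp(\mu',\nu')\le t$. On the event in (ii),
\[
\Wp^p(\mu',\nu')\ge\int\dist(x,\spt\nu')^pd\mu'\ge t^p-t_*^p+ch^p.
\]

If $p>2$, let $\mu'=\mu$, and let $\nu'$ be $\nu$ translated by $(t^2-t_*^2)^{1/2}e_1$. On the event in (i), Pythagoras' theorem and Minkowski's inequality in $L^{p/2}$ give $\Wp^2(\mu',\nu')\le t^2$. The means of $\mu$ and $\nu$ differ only in the direction $e_2$, so on the event in (ii),
\[
\Wp^2(\mu',\nu')\ge\Wtwo^2(\mu',\nu')=t^2-t_*^2+\Wtwo^2(\mu,\nu)\ge t^2-t_*^2+ch^2.
\]
Since $t_*=o(h)$, in both cases
\begin{equation}\label{eq:gap}
\eps_n^*(t)\ge(t^\alpha+c'h^\alpha)^{1/\alpha}-t\gtrsim h\wedge(t^{1-\alpha}h^\alpha)\gtrapprox\rho_n(t).
\end{equation}

\subsection{Upper bound}\label{sec:Wupper}
Let $\rho_n^\circ(t)$ denote the first line of \eqref{eq:rho}, for any $t\ge0$. The next proposition is the core of the paper. It is stated for general sets in view of the application to $\GW$.

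\begin{proposition}\label{prop:test}
Let $d>2p$ and $b\ge1$. Let $\calX\subset[0,1]^D$ be a known compact set that can be covered by $bh^{-d}$ cubes of side $h$, for every $h\le1$. For each $0\le t\le br$, there is a test such that, for all $\mu,\nu$ supported in $\calX$,
\begin{itemize}
\item it accepts with probability at least $1-n^{-b}$ if $\Wp(\mu,\nu)\le t$;
\item it rejects with probability at least $1-n^{-b}$ if $\Wp(\mu,\nu)\ge\ell^C\rho_n^\circ(t)$.
\end{itemize}
The constant $C$ and the required lower bound on $n$ depend only on $p,d,D,b$.
\end{proposition}

After rescaling $\Ball_d$, this proves the upper bound for $t\le r$. For $t>r$, reject when $\Wp(\hat\mu_n,\hat\nu_n)>t+C\rho_n(t)$. By \eqref{eq:plugin} and Markov's inequality, with probability at least $0.9$ the estimation error is at most $C'(r\wedge w^{1-\alpha}r^\alpha)$. This is $\lesssim\rho_n(t)$ if $w\ge t/2$ or $t\le2C'r$. In the remaining case the estimate is at most $t$. Hence $\eps_n^*(t)\lesssim\rho_n(t)$. \qed

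\section{Proof of Proposition \ref{prop:test}}\label{sec:test}
It suffices to construct, for $t\le n^{-1/d}$, a test that uses $4n$ observations from each measure and errs with probability at most $0.1$ under either hypothesis. Indeed, a majority vote over $O(\ell)$ disjoint blocks of the data reduces the errors to $n^{-b}$, and replacing $n$ by a multiple of $n/\ell$ changes $\rho_n^\circ$ only by a power of $\ell$. Write $w=\Wp(\mu,\nu)$.

\subsection{Preliminaries}
The first lemma gives a linear witness for $w^p$ whose slope is small on most of the mass. The witness is the Hopf--Lax interpolant of the Kantorovich potentials at time $1/2$; cf.\ Chapter 7 in \cite{Vil}.

\begin{lemma}[Linearization]\label{lem:lin}
There are a function $\phi:\R^D\to\R$ with $\phi(0)=0$ and a $1$-Lipschitz function $R\ge0$ such that
\[
w^p\le\int\phi\,d(\mu-\nu),\qquad\int R^p\,d(\mu+\nu)\lesssim w^p,
\]
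and, for all $z,z'\in\R^D$,
\begin{equation}\label{eq:slope}
|\phi(z)-\phi(z')|\lesssim\|z-z'\|\big(R(z)+\|z-z'\|\big)^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $p=1$, take a Kantorovich--Rubinstein potential and $R=0$. Let $p>1$, and let $\pi$ be an optimal coupling. By duality, there are continuous $f,g$ with $f(x)+g(y)\le\|x-y\|^p$ on $\spt\mu\times\spt\nu$, with equality on $\spt\pi$. Define
\[
\phi(z)=\min_{y\in\spt\nu}\big\{2^{p-1}\|z-y\|^p-g(y)\big\},\qquad
R(z)=\min_{(x,y)\in\spt\pi}\big\{\|z-x\|+\|x-y\|\big\}.
\]
Since $\|x-y\|^p\le2^{p-1}(\|x-z\|^p+\|z-y\|^p)$, we have
\begin{equation}\label{eq:barrier}
\phi(z)\ge f(x)-2^{p-1}\|z-x\|^p,\qquad x\in\spt\mu.
\end{equation}
For $(x,y)\in\spt\pi$, it follows that $\phi(x)-\phi(y)\ge f(x)+g(y)=\|x-y\|^p$. Also $R(x)\vee R(y)\le2\|x-y\|$. This gives the two integral bounds.

Fix $z$. Let $y^*$ attain $\phi(z)$, let $(x,y)$ attain $R=R(z)$, and put $s=\|z-y^*\|$. Using $y$ in the definition of $\phi$ gives $\phi(z)\le f(x)+2^{p-1}R^p$. At the midpoint $\bar z$ of $z$ and $y^*$, \eqref{eq:barrier} gives
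\[
f(x)-2^{p-1}(R+s/2)^p\le\phi(\bar z)\le\phi(z)-2^{p-1}(1-2^{-p})s^p.
\]
Hence $(1-2^{-p})s^p\le R^p+(R+s/2)^p$. As $1-2^{-p}>2^{-p}$, this forces $s\lesssim R$. Now \eqref{eq:slope} follows from $\phi(z')-\phi(z)\le2^{p-1}(\|z'-y^*\|^p-s^p)$ and the same bound with $z,z'$ exchanged. Finally, subtract $\phi(0)$.
\end{proof}

The second lemma chooses the weights of a quadratic form. One may think of $w_i$ as a conductance, and of $s_i$ and $w_is_i$ as the standard deviations of the voltage and the current produced by noise with covariance $\Sigma$.

\begin{lemma}[Routing the noise]\label{lem:design}
Let $B,\Sigma$ be positive definite matrices, and let $g_i$ be finitely many nonzero vectors. Let $F_i:[0,\infty)\to[0,\infty)$ be continuous, with $F_i(s)/s$ having a finite limit at $0$. Then there are $w_i\ge0$ such that
\[
A=\Big(B+\sum_iw_ig_ig_i^\top\Big)^{-1}\quad\text{and}\quad s_i=(g_i^\top A\Sigma Ag_i)^{1/2}
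\]
satisfy $w_is_i=F_i(s_i)$ for all $i$, and $\sum_iw_is_i^2\le\tr(B^{-1}\Sigma)$.
\end{lemma}

\begin{proof}
On square matrices $\Phi$, the function
\[
\frac12\tr(\Phi^\top B\Phi)+\sum_i\int_0^{\|\Phi^\top g_i\|}F_i(s)\,ds-\tr(\Phi^\top\Sigma^{1/2})
\]
is $C^1$ and coercive. At a minimizer, put $s_i=\|\Phi^\top g_i\|$ and $w_i=F_i(s_i)/s_i$, taking the limit if $s_i=0$. The first-order condition reads $\Phi=A\Sigma^{1/2}$, which identifies $s_i$. Moreover, $\sum_iw_is_i^2\le\tr(\Phi^\top A^{-1}\Phi)=\tr(A\Sigma)\le\tr(B^{-1}\Sigma)$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $A\succeq0$, and let $\tau',\tau''$ be independent random vectors with mean $\tau$ and covariance $\preceq\Sigma$. Put $Q=\tau^\top A\tau$ and $H=\|\Sigma^{1/2}A\Sigma^{1/2}\|_{\HS}$. With probability at least $1-2/\ell^2$,
\[
|\tau'^\top A\tau''-Q|\le Q/2+\ell^2H.
\]
\end{lemma}

\begin{proof}
The mean is $Q$, and the variance is at most $H^2+2\tau^\top A\Sigma A\tau\le H^2+2HQ$. Apply Chebyshev's inequality.
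\end{proof}

\subsection{Construction of the test}
Split each sample into four batches of size $n$. Choose powers of two $h_0\le u$ with
\[
r\le u<2r,\qquad h_0\asymp n^{-3/(2d)}+(t^\alpha/n)^{1/(d+\alpha)},
\]
and put $q=t^\alpha u^{p-\alpha}$. The \emph{levels} are $h=1,1/2,\dots,h_0$, and there are $O(\ell)$ of them. A level is \emph{coarse} if $h\ge u$, and \emph{fine} otherwise.

\step{1}{Tents and local masses}
Let $V_h$ be the set of points of $h\mathbb Z^D$ within maximum-norm distance $2h$ of $\calX$, so that $\#V_h\lesssim h^{-d}$. For $v\in V_h$, put
\begin{gather*}
\Lambda_{h,v}(x)=\prod_{j=1}^D\big(1-|x_j-v_j|/h\big)_+,\\
\sigma_{h,v}=\int\Lambda_{h,v}\,d(\mu-\nu),\qquad m_{h,v}=(\mu+\nu)\{x:|x-v|\le h\}.
\end{gather*}
The tents of level $h$ are $O(1/h)$-Lipschitz and have bounded overlap. They sum to one on $\calX$, and on $V_{h'}$ for every $h'\le h$. Also $|\sigma_{h,v}|\le m_{h,v}$. Let $\hat m_{h,v}$ be the empirical version of $m_{h,v}$ from batch 1, and $\hat\sigma^{(j)}$ that of $\sigma$ from batch $j$.

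By Bernstein's inequality, for some $C_1\ge1$, the event
\[
\calE_1=\big\{|\hat m_{h,v}-m_{h,v}|\le m_{h,v}/2+C_1\ell/n\ \text{ for all }(h,v)\big\}
\]
has probability $1-o(1)$. From now on we condition on batch 1 and assume $\calE_1$. Call $(h,v)$ \emph{heavy} if $\hat m_{h,v}\ge2C_1\ell/n$, and \emph{light} otherwise. Then $\hat m_{h,v}\asymp m_{h,v}$ in the heavy case, and $m_{h,v}\lesssim\ell/n$ in the light case. The weights $M_{h,v}=\hat m_{h,v}+\ell(h^d\vee n^{-1})$ satisfy
\begin{equation}\label{eq:M}
m_{h,v}\lesssim M_{h,v},\qquad\sum_{v}M_{h,v}\lesssim\ell\big(1\vee(nh^d)^{-1}\big).
\end{equation}

\step{2}{Fine levels}
For each fine level, put
\[
Q_h=\sum_v\frac{\sigma_{h,v}^2}{M_{h,v}},\qquad\hat Q_h=\sum_v\frac{\hat\sigma^{(3)}_{h,v}\hat\sigma^{(4)}_{h,v}}{M_{h,v}}.
\]
By Jensen's inequality, the covariance of $(\hat\sigma_{h,v}^{(j)})_v$ is at most $\diag(m_{h,v}/n)$. So Lemma \ref{lem:quad} applies with
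\[
H^2=n^{-2}\sum_v(m_{h,v}/M_{h,v})^2\lesssim n^{-2}\sum_vm_{h,v}/M_{h,v}\lesssim n^{-1}.
\]
With probability $1-o(1)$, for all fine $h$,
\begin{equation}\label{eq:finedev}
|\hat Q_h-Q_h|\le Q_h/2+C\ell^2n^{-1/2}.
\end{equation}

\step{3}{A quadratic form for the coarse levels}
Let $J=\{(h,v):h\ge u,\ v\in V_h\}$, so that $\#J\lesssim n$. From here on, $\sigma$ and $\hat\sigma^{(j)}$ without subscripts denote vectors in $\R^J$. For $a\in\R^J$ and coarse $h$, put
\[
\phi^a_h=\sum_{h'\ge h}\sum_{v\in V_{h'}}a_{h',v}\Lambda_{h',v},\qquad\text{so that}\quad a^\top\sigma=\int\phi^a_u\,d(\mu-\nu).
\]
We apply Lemma \ref{lem:design} with
\[
B=\diag(u^ph^{-2p}M_{h,v}),\qquad\Sigma=\diag(\ell^2M_{h,v}/n),
\]
and two families of vectors $g_i$. Each index $i$ has a level $h_i$, and $F_i(s)=f_i(s/h_i^p)$.
\begin{itemize}
\item \emph{Coefficients.} For $i=(h,v)\in J$, let $g_i^\top a=a_{h,v}$ and $f_i(z)=n(z-1)_+$.
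\item \emph{Edges}, present only if $p>1$. For $i=(h,v,v')$, where $(h,v)\in J$ is heavy, $v'\in V_h$ and $0<|v-v'|\le2h$, let
\[
g_i^\top a=\phi_h^a(v)-\phi_h^a(v'),\qquad f_i(z)=\beta_i(z\wedge1)+\hat m_i(z-1)_+^{1/(p-1)}.
\]
Here $\hat m_i=\hat m_{h,v}$, while $\beta_i=\hat m_i$ if $h=u$ and $\beta_i=\ell/n$ if $h>u$.
\end{itemize}
Note that $\beta_i\le\hat m_i$ and $\sum_i\beta_ih_i^p\lesssim\ell u^p$. Let $A,w_i,s_i$ be given by the lemma, and put $z_i=s_i/h_i^p$. Since $d>2p$,
\[
\sum_ih_i^pz_if_i(z_i)=\sum_iw_is_i^2\le\tr(B^{-1}\Sigma)\lesssim\frac{\ell^2}{nu^p}\sum_{h\ge u}h^{2p-d}\lesssim\ell^2u^p.
\]
In particular, $z_i\le2$ for every coefficient. If $z_i\le1$, then $w_i=0$ for a coefficient and $w_i=\beta_i/h_i^p$ for an edge. Together with \eqref{eq:M}, this yields
\begin{equation}\label{eq:budget}
\sum_{(h,v)\in J}B_{h,v}h^{2p}+\sum_iw_i(s_i\vee h_i^p)^2+\sum_{\text{edges}}\beta_ih_i^p\lessapprox u^p,
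\end{equation}
where $B_{h,v}$ denotes a diagonal entry of $B$.

For any $a$, we have $n^{-1}\int(\phi_u^a)^2d(\mu+\nu)\lesssim(\ell/n)\sum M_{h,v}a_{h,v}^2$, so the covariance of $\hat\sigma^{(j)}$ is at most $\Sigma$. Since $M_{h,v}\ge\ell/n$, also $\sup|\phi_u^a|\lesssim(n/\ell)(a^\top\Sigma a)^{1/2}$. Bernstein's inequality with $a=Ag_i$ now shows that
\[
\calE_2=\big\{|g_i^\top A(\hat\sigma^{(2)}-\sigma)|\le\ell s_i\ \text{ for all }i\big\}
\]
has probability $1-o(1)$. Finally, $A\preceq B^{-1}$ gives
\begin{equation}\label{eq:HS}
\|\Sigma^{1/2}A\Sigma^{1/2}\|_{\HS}\lessapprox\frac1{nu^p}\Big(\sum_{h\ge u}h^{4p-d}\Big)^{1/2}\lessapprox H_0:=\frac1{nu^p}+\frac{u^p}{\sqrt n}.
\end{equation}

\step{4}{Subtracting a cheap vector}
For $a\in\R^J$ and $\xi\ge0$, write $\gamma_i=|g_i^\top a|/h_i^p$ and
\[
G_\xi(a)=\Big(\sum_{\text{edges}}h_i^p\big[\beta_i(\gamma_i\wedge\xi)^{p'}+\hat m_i(\gamma_i-\xi)_+^{p'}\big]\Big)^{1/p'},
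\]
with $G_\xi=0$ if $p=1$. Let $\calC$ be the closed convex set of all $\sigma'\in\R^J$ such that
\begin{equation}\label{eq:cheap}
|a^\top\sigma'|\le C_2\big\{\ell\xi t^p+tG_\xi(a)+(q\,a^\top Ba)^{1/2}\big\}
\end{equation}
for all $a$ and all $\xi\ge\max_{(h,v)}|a_{h,v}|/h^p$. The constant $C_2$ is fixed in Lemma \ref{lem:cheap}. Let $\sigma^0$ be the element of least norm, if there is one, among the $\sigma'\in\calC$ with
\[
|g_i^\top A(\hat\sigma^{(2)}-\sigma')|\le\ell s_i\quad\text{for all }i.
\]
If $\sigma^0$ exists, put
\[
\tau=\sigma-\sigma^0,\qquad Q=\tau^\top A\tau,\qquad\hat Q=(\hat\sigma^{(3)}-\sigma^0)^\top A(\hat\sigma^{(4)}-\sigma^0),
\]
and define $\zeta_i$ by $g_i^\top A\tau=s_i\zeta_i$. On $\calE_2$, the residual $\tau$ is of the size of the noise:
\begin{equation}\label{eq:zeta}
|\zeta_i|\le2\ell,\qquad Q=(A\tau)^\top B(A\tau)+\sum_iw_is_i^2\zeta_i^2.
\end{equation}
Conditionally on batch 2, Lemma \ref{lem:quad} and \eqref{eq:HS} give, with probability $1-o(1)$,
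\begin{equation}\label{eq:coarsedev}
|\hat Q-Q|\le Q/2+\ell^CH_0.
\end{equation}

For a large constant $C_3$, the test \emph{accepts} if and only if $\sigma^0$ exists and
\begin{equation}\label{eq:accept}
\hat Q\le\ell^{C_3}(q+H_0),\qquad\hat Q_h\le\ell^3\big((t/h)^\alpha+n^{-1/2}\big)\ \text{ for every fine }h.
\end{equation}
The rest of the proof is deterministic. We work on the event, of probability $1-o(1)$, on which $\calE_1$, $\calE_2$ and \eqref{eq:finedev} hold, and \eqref{eq:coarsedev} holds whenever $\sigma^0$ exists.

\subsection{Analysis under the null}
Suppose that $w\le t$. Let $\pi$ be an optimal coupling, and write $\Delta=|x-y|\le1$. Since $\alpha\le p\wedge2$,
\begin{equation}\label{eq:alpha}
\int(1\wedge\Delta/h)^2\,d\pi\le(t/h)^\alpha.
\end{equation}
We have $|\Lambda_{h,v}(x)-\Lambda_{h,v}(y)|\lesssim1\wedge\Delta/h$, and the left side vanishes unless $x$ or $y$ is within $h$ of $v$. By the Cauchy--Schwarz inequality, \eqref{eq:M} and \eqref{eq:alpha}, $Q_h\lesssim(t/h)^\alpha$. So the conditions on the fine levels in \eqref{eq:accept} hold.

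\begin{lemma}\label{lem:cheap}
If $C_2$ is large enough and $w\le t$, then $\sigma\in\calC$.
\end{lemma}

\begin{proof}
Fix $a$ and $\xi$ as in \eqref{eq:cheap}, and let $\psi_h=\sum_va_{h,v}\Lambda_{h,v}$. Then
\begin{equation}\label{eq:psi}
|\psi_h(x)-\psi_h(y)|\lesssim\xi h^p(1\wedge\Delta/h).
\end{equation}
For $p=1$, summing over the levels gives $|a^\top\sigma|\lesssim\ell\xi t$, as required.

Let $p>1$. Let $v_h(x)$ be a point of $V_h$ nearest to $x$. Let $k=k(x,y)$ be the smallest coarse level such that $k\ge\Delta$ and $(k,v_k(x))$ is heavy. It exists, because the level $1$ qualifies. Decompose
\[
\phi_u^a(x)-\phi_u^a(y)=\sum_{u\le h<k}\big(\psi_h(x)-\psi_h(y)\big)+\big(\phi_k^a(x)-\phi_k^a(y)\big),
\]
and integrate with respect to $\pi$. By \eqref{eq:psi}, the levels $h<\Delta$ contribute $\lesssim\xi\int\Delta^pd\pi\le\xi t^p$.

If $u\vee\Delta\le h<k$, then $(h,v_h(x))$ is light, and the increment of $\psi_h$ involves only coefficients within $2h$ of $v_h(x)$. By the Cauchy--Schwarz inequality and \eqref{eq:alpha}, level $h$ contributes at most a constant times
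\[
(t/h)^{\alpha/2}\Big(\frac\ell n\sum_va_{h,v}^2\Big)^{1/2}\le(t/h)^{\alpha/2}(u^p\,a^\top Ba)^{1/2}.
\]
Here we used $B_{h,v}\ge\ell u^ph^{d-2p}\ge\ell/(nu^p)$. The sum over $h\ge u$ is $\lesssim(q\,a^\top Ba)^{1/2}$.

It remains to treat $\phi_k^a$, which is multilinear on the cubes of level $k$. With $v=v_k(x)$,
\[
\phi_k^a(x)-\phi_k^a(y)=\sum_{v'}\big(\phi_k^a(v')-\phi_k^a(v)\big)\big(\Lambda_{k,v'}(x)-\Lambda_{k,v'}(y)\big).
\]
In absolute value, this is $\lesssim\Delta k^{p-1}\sum\gamma_i$, where the sum runs over the $O(1)$ edges $i=(k,v,v')$. Write $\gamma_i=(\gamma_i-\xi)_++\gamma_i\wedge\xi$. We have $\mu\{v_h(x)=v\}\lesssim\hat m_{h,v}$ for heavy $(h,v)$. Hence H\"older's inequality bounds the contribution of $(\gamma_i-\xi)_+$ by $CtG_\xi(a)$.

On $\{k<2\Delta\}$, the contribution of $\gamma_i\wedge\xi$ is $\lesssim\xi t^p$. On $\{k\ge2\Delta\}$, either $k=u$, or $(k/2,v_{k/2}(x))$ is light by the minimality of $k$. In both cases, the pairs $(x,y)$ that use a given edge $i$ have $\pi$-mass $\lesssim\beta_i$. H\"older's inequality again gives $CtG_\xi(a)$.
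\end{proof}

By Lemma \ref{lem:cheap} and $\calE_2$, the vector $\sigma^0$ exists. In view of \eqref{eq:coarsedev}, the next lemma shows that the test accepts if $C_3$ is large enough.

\begin{lemma}\label{lem:null}
If $\sigma\in\calC$, then $Q\lessapprox q$.
\end{lemma}

\begin{proof}
Take $a=A\tau$ and $\xi=4\ell$. Then $\gamma_i=z_i|\zeta_i|$, which is at most $\xi$ whenever $z_i\le2$. This includes all coefficients, so \eqref{eq:cheap} applies to both $\sigma$ and $\sigma^0$. As $a^\top Ba\le Q$,
\begin{equation}\label{eq:Qnull}
Q=a^\top\sigma-a^\top\sigma^0\lessapprox t^p+tG_\xi(a)+(qQ)^{1/2}.
\end{equation}
For an edge with $z_i\le2$, put $(\omega_i,\eta_i)=(\beta_ih_i^p,\gamma_i)$. Since $f_i(z_i)\ge\beta_iz_i/2$, we have $\omega_i\eta_i^2\le2w_is_i^2\zeta_i^2$. For an edge with $z_i>2$, put $(\omega_i,\eta_i)=(w_is_i^2,|\zeta_i|)$. In this case $\hat m_ih_i^pz_i^{p'}\lesssim h_i^pz_if_i(z_i)=\omega_i$. Therefore, by \eqref{eq:budget} and \eqref{eq:zeta},
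\[
G_\xi(a)^{p'}\lesssim\sum\omega_i\eta_i^{p'},\qquad\sum\omega_i\eta_i^2\lesssim Q,\qquad\sum\omega_i\lessapprox u^p,\qquad\eta_i\le4\ell.
\]
If $1<p\le2$, then $p'\ge2$ and $G_\xi(a)\lessapprox Q^{1/p'}$. If $p>2$, H\"older's inequality gives $G_\xi(a)\lessapprox u^{p/2-1}Q^{1/2}$, so that $tG_\xi(a)\lessapprox(qQ)^{1/2}$. In every case, \eqref{eq:Qnull} and Young's inequality yield $Q\lessapprox t^p+q\le2q$.
\end{proof}

\subsection{Analysis under the alternative}
\begin{lemma}\label{lem:cert}
For arbitrary $\mu,\nu$, if $\sigma^0$ exists, then
\[
w^p\lessapprox h_0^p+\sum_{h\ \mathrm{fine}}h^p\sum_v|\sigma_{h,v}|+u^{p/2}(Q+q)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi,R$ be given by Lemma \ref{lem:lin}.

\step{1}{Expansion of the witness}
Put $I_h\phi=\sum_{v\in V_h}\phi(v)\Lambda_{h,v}$. Let $c_{1,v}=\phi(v)$, and $c_{h,v}=\phi(v)-I_{2h}\phi(v)$ for $h<1$. Since $I_{2h}\phi$ is multilinear on the cubes of level $h$,
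\begin{equation}\label{eq:expand}
I_h\phi=\sum_{h'\ge h}\sum_vc_{h',v}\Lambda_{h',v}\quad\text{on }\calX\cup V_h.
\end{equation}
By \eqref{eq:slope}, $|c_{h,v}|\lesssim h(R(v)+h)^{p-1}$, and
\[
\int|\phi-I_{h_0}\phi|\,d(\mu+\nu)\le Ch_0(w+h_0)^{p-1}\le w^p/8+C'h_0^p.
\]
Put $\Gamma=\ell^4$, and call $(h,v)$ \emph{steep} if $R(v)>\Gamma h$. In that case $R\ge R(v)/2$ within distance $3h$ of $v$. Consequently,
\begin{equation}\label{eq:steep}
\sum_{\text{steep}}m_{h,v}R(v)^p\lesssim\ell w^p,
\end{equation}
and $\sum_{\text{steep}}|c_{h,v}\sigma_{h,v}|\le C\ell w^p/\Gamma\le w^p/8$. If $(h,v)$ is not steep, then $|c_{h,v}|\lesssim\Gamma^{p-1}h^p$. Let $a\in\R^J$ consist of the coarse $c_{h,v}$, with the steep entries replaced by zero. We have shown that
\begin{equation}\label{eq:reduce}
\frac34w^p\le Ch_0^p+C\Gamma^{p-1}\sum_{h\ \mathrm{fine}}h^p\sum_v|\sigma_{h,v}|+a^\top\sigma^0+a^\top\tau.
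\end{equation}

For each edge $i=(h,v,v')$, we claim that
\begin{equation}\label{eq:edge}
|g_i^\top a|\le C_4\ell\,h(R(v)+h)^{p-1}.
\end{equation}
By \eqref{eq:expand}, $g_i^\top a$ equals $\phi(v)-\phi(v')$ minus the terms $c_{h',v''}(\Lambda_{h',v''}(v)-\Lambda_{h',v''}(v'))$ with $h'\ge h$ and $(h',v'')$ steep. At most $O(\ell)$ of these terms are nonzero. Each nonzero term has $|v-v''|\le3h'$, hence $R(v'')\le2R(v)$, and so is $\lesssim hR(v)^{p-1}$ in absolute value. This proves \eqref{eq:edge}.

\step{2}{The cheap vector}
Take $\xi=C\ell\Gamma^{p-1}$ with $C$ large. Then \eqref{eq:cheap} applies to $a$, and $\gamma_i\le\xi$ for each edge unless $(h,v)$ is steep. In the steep case, \eqref{eq:edge} gives $h^p\hat m_i\gamma_i^{p'}\lessapprox m_{h,v}R(v)^p$, because $(h,v)$ is heavy. By \eqref{eq:budget} and \eqref{eq:steep}, $G_\xi(a)\lessapprox(u+w)^{p-1}$ and $a^\top Ba\lessapprox u^p$. Since $t^p\le tu^{p-1}\le(qu^p)^{1/2}$, Young's inequality gives
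\[
|a^\top\sigma^0|\le w^p/8+\ell^C(qu^p)^{1/2}.
\]

\step{3}{The residual}
By the definition of $A$,
\[
a^\top\tau=a^\top B(A\tau)+\sum_i(g_i^\top a)\,w_is_i\zeta_i.
\]
Call an edge \emph{exceptional} if $|g_i^\top a|>C_4\ell(2\Gamma)^{p-1}(s_i\vee h_i^p)$. By the Cauchy--Schwarz inequality, \eqref{eq:budget} and \eqref{eq:zeta}, all the other terms together are $\lessapprox(u^pQ)^{1/2}$ in absolute value.

For an exceptional edge $i=(h,v,v')$, \eqref{eq:edge} implies $R(v)>\Gamma h(z_i\vee1)^{1/(p-1)}$. So $(h,v)$ is steep, and the current satisfies
\[
w_is_i=f_i(z_i)\le2\hat m_i(z_i\vee1)^{1/(p-1)}\lesssim\frac{m_{h,v}R(v)}{\Gamma h}.
\]
By \eqref{eq:edge}, \eqref{eq:zeta} and \eqref{eq:steep}, the exceptional edges contribute at most
\[
\frac{C\ell^2}{\Gamma}\sum_{\text{steep}}m_{h,v}R(v)^p\le\frac{C'w^p}{\ell}\le\frac{w^p}8.
\]
Inserting Steps 2 and 3 into \eqref{eq:reduce} proves the lemma.
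\end{proof}

Suppose that the test accepts. By \eqref{eq:finedev}, \eqref{eq:coarsedev} and \eqref{eq:accept}, we have $Q\lessapprox q+H_0$ and $Q_h\lessapprox(t/h)^\alpha+n^{-1/2}$. By \eqref{eq:M} and the Cauchy--Schwarz inequality, $\sum_v|\sigma_{h,v}|\lessapprox(Q_h/(nh^d))^{1/2}$ for fine $h$. Lemma \ref{lem:cert} therefore gives
\[
w^p\lessapprox h_0^p+n^{-1/2}+\max_{h_0\le h\le u}h^p\Big(\frac{(t/h)^\alpha+n^{-1/2}}{nh^d}\Big)^{1/2}.
\]
Since $d>2p$, the maximum is attained at $h_0$, where the fraction is $O(1)$ by the choice of $h_0$. Thus acceptance implies $w\lessapprox h_0+n^{-1/(2p)}\lesssim\rho_n^\circ(t)$. This proves Proposition \ref{prop:test}. \qed

\section{Proof of Theorem \ref{thm:GW}}\label{sec:GW}
\subsection{Preliminaries}
By symmetry, assume that $d=d_x\le d_y=:D$, and view $\R^d$ as a subspace of $\R^D$. For a measure $\mu$ with mean $m_\mu$ and covariance matrix $\Sigma_\mu$, define the lift
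\[
\Phi_\mu(x)=\big(\Sigma_\mu^{1/2}(x-m_\mu),\ \|x-m_\mu\|^2\big)\in\R^{D+1}.
\]
Orthogonal $D\times D$ matrices $O$ act on the first $D$ coordinates. A comparison of $\GW$ with $\Wtwo$ modulo rotations, with constants depending on the smallest eigenvalues of the covariance matrices, is given in \cite{ZGMS}. The lift removes this dependence.

\begin{lemma}\label{lem:lift}
Let $\mathsf L=\min_O\Wtwo\big((\Phi_\mu)_\#\mu,(O\Phi_\nu)_\#\nu\big)$. Then $2\mathsf L^2\le\GW^2(\mu,\nu)\le8\mathsf L^2$.
\end{lemma}

\begin{proof}
We may center both measures. Let $(X,Y),(X',Y')$ be independent draws from a coupling $\pi$. Put $Z=\|X\|^2-\|Y\|^2$, define $Z'$ likewise, and let $N=X^\top X'-Y^\top Y'$. The conditional mean of $N$ given either draw is zero. So the distortion of $\pi$ is
\[
\E(Z+Z'-2N)^2=\E(Z+Z')^2+4\E N^2,\qquad\text{where}\quad2\E Z^2\le\E(Z+Z')^2\le4\E Z^2.
\]
Every coupling of the lifted measures comes from a coupling of $(\mu,\nu)$. It therefore suffices to show that
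\begin{equation}\label{eq:gram}
e\le\E N^2\le2e,\qquad e:=\min_O\E\|\Sigma_\mu^{1/2}X-O\Sigma_\nu^{1/2}Y\|^2.
\end{equation}
The operators $v\mapsto v^\top X$ and $v\mapsto v^\top Y$, from $\R^D$ to $L^2(\pi)$, have polar decompositions $U\Sigma_\mu^{1/2}$ and $V\Sigma_\nu^{1/2}$. Put
\[
S=U\Sigma_\mu,\quad T=V\Sigma_\nu,\quad P=U\Sigma_\mu U^*=(SS^*)^{1/2},\quad P'=V\Sigma_\nu V^*=(TT^*)^{1/2}.
\]
Then $\E N^2=\|P-P'\|_{\HS}^2$. With $\|\cdot\|_1$ the trace norm,
\[
e=\min_O\|S-TO\|_{\HS}^2=\tr P^2+\tr P'^2-2\|S^*T\|_1.
\]
The first inequality in \eqref{eq:gram} follows from $\tr(PP')=\tr(S^*TV^*U)\le\|S^*T\|_1$. The second is the Araki--Yamagami inequality \cite{AY},
\[
\|(SS^*)^{1/2}-(S'S'^*)^{1/2}\|_{\HS}\le\sqrt2\,\|S-S'\|_{\HS},
\]
applied with $S'=TO$.
\end{proof}

\subsection{Lower bound}
It suffices to use measures on $\Ball_d$.

\step{1}{Fixing the isometry}
Put $a_0=-e_1$ and $a_j=e_j$ for $1\le j\le d$. Choose distinct positive numbers $c_0,\dots,c_d,c_{d+1}$ with sum one. For $\mu,\nu$ supported in $\frac18\Ball_d$, let
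\[
\mu'=c_{d+1}\mu+\sum_{j=0}^dc_j\delta_{a_j},\qquad\nu'=c_{d+1}\nu+\sum_{j=0}^dc_j\delta_{a_j}.
\]
We claim that
\begin{equation}\label{eq:anchor}
\Wtwo(\mu',\nu')\lesssim\GW(\mu',\nu')\le8\Wtwo(\mu,\nu).
\end{equation}
The second inequality follows from $|\|x-x'\|^2-\|y-y'\|^2|\le4(\|x-y\|+\|x'-y'\|)$. For the first, we may assume that $\eta=\GW(\mu',\nu')$ is small. Let $\pi$ be optimal for $\GW$. Since $\mu'$ has mass $c_j$ at $a_j$, there is $b_j\in\spt\nu'$ with
\begin{equation}\label{eq:bj}
\int\big(\|x-a_j\|^2-\|y-b_j\|^2\big)^2d\pi\le\eta^2/c_j.
\end{equation}
The sets $\{a_0\},\dots,\{a_d\},\frac18\Ball_d$ have diameters at most $1/4$ and mutual distances at least $7/8$. Let $E_j$ be the one containing $b_j$. The integrand in \eqref{eq:bj} is at least $1/4$ when exactly one of $x=a_j$ and $y\in E_j$ holds. Hence $|c_j-\nu'(E_j)|\lesssim\eta^2$, and the distinctness of the masses forces $b_j=a_j$. Comparing \eqref{eq:bj} for $j$ and for $0$ now gives $\int((x-y)^\top(a_j-a_0))^2d\pi\lesssim\eta^2$. The vectors $a_j-a_0$ span $\R^d$, so \eqref{eq:anchor} follows.

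\step{2}{Small distances}
For $t\le t_*$, apply Step 1 to the priors of Proposition \ref{prop:priors} with $p=2$. We get $\GW\le t/2$ on the event in (i), and $\GW\gtrsim h$ on the event in (ii). For the two-point pair of Section \ref{sec:Wlower}, a direct computation gives $\GW^2=32\theta(1-\theta)$; cf.\ the proof of Proposition 6.1 in \cite{KW}. As before, $\eps_n^*(t)\gtrapprox\rho_n(t)$.

\step{3}{Large distances}
For $t_*<t\le t_0$, use the priors for $t_*$. The functional $\sfA$ is a polynomial in the moments of order at most four. By (iii), there is a nonrandom $\sfA_0\gtrsim1$ such that, under both priors, $\sfA(\mu')$ and $\sfA(\nu')$ equal $\sfA_0+O_\Prob(n^{-1/2})$. Choose $b\in(0,1)$ with $(1-b^2)^2\sfA_0=t^2-t_*^2/2$. For small $t_0$ we have $b^2\ge1/2$. By \eqref{eq:dilation},
\[
\GW^2(\mu',\nu'_b)=t^2-t_*^2/2+b^2\GW^2(\mu',\nu')+O_\Prob(n^{-1/2}).
\]
Since $d\ge5$, $n^{-1/2}=o(t_*^2)$. So, with probability at least $0.9$, the right side is at most $t^2$ under $\sfP_0$ and at least $t^2+ch^2$ under $\sfP_1$. We conclude as in \eqref{eq:gap}.

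\subsection{Upper bound}\label{sec:GWupper}
For $t>r$, use \eqref{eq:plugin} as in Section \ref{sec:Wupper}. Let $t\le r$. From the first half of the data, estimate the means and covariance matrices, and let $\hat\Phi_\mu,\hat\Phi_\nu$ be the resulting lifts. For positive semidefinite $S,T$, we have $\|(S-T)T\|_{\HS}\le\|S^2-T^2\|_{\HS}$. This is seen by writing both matrices in an eigenbasis of $S$ on the left and an eigenbasis of $T$ on the right. Hence, by Hoeffding's inequality, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:lifterr}
\|\hat\Phi_\mu-\Phi_\mu\|_{L^2(\mu)}+\|\hat\Phi_\nu-\Phi_\nu\|_{L^2(\nu)}\lesssim(\ell/n)^{1/2}.
\end{equation}
Condition on the first half and assume \eqref{eq:lifterr}. The set $\calX=\hat\Phi_\mu(\Ball_d)$ is the image of a $d$-dimensional ball under an $O(1)$-Lipschitz map. So Proposition \ref{prop:test} applies to it after rescaling. Let $\Pi$ be a measurable nearest-point projection onto $\calX$. For $O$ in an $n^{-1}$-net of the orthogonal group, of cardinality $n^{O(1)}$, put
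\[
\check\mu=(\hat\Phi_\mu)_\#\mu,\qquad\check\nu_O=(O\hat\Phi_\nu)_\#\nu,\qquad\Delta_O^2=\int\dist(y,\calX)^2\,d\check\nu_O.
\]
Since $\|x-\Pi y\|\le2\|x-y\|$ for $x\in\calX$,
\begin{equation}\label{eq:proj}
\Delta_O\vee\tfrac12\Wtwo(\check\mu,\Pi_\#\check\nu_O)\le\Wtwo(\check\mu,\check\nu_O)\le\Delta_O+\Wtwo(\check\mu,\Pi_\#\check\nu_O).
\end{equation}

Let $t'=t+\ell n^{-1/2}$. Using the second half of the data, accept if there is an $O$ in the net for which both of the following hold:
\begin{itemize}
\item the empirical version of $\Delta_O^2$ is at most $t'^2+\ell n^{-1/2}$;
\item the test of Proposition \ref{prop:test}, with tolerance $2t'$, accepts the pair $(\check\mu,\Pi_\#\check\nu_O)$.
\end{itemize}
Take $b$ large in that proposition. By a union bound, with probability $1-O(n^{-2})$, none of these tests errs and every $\Delta_O^2$ is estimated to within $\ell n^{-1/2}$. We work on this event.

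If $\GW(\mu,\nu)\le t$, then Lemma \ref{lem:lift} and \eqref{eq:lifterr} give an $O$ in the net with $\Wtwo(\check\mu,\check\nu_O)\le t'$. By \eqref{eq:proj}, we accept. Conversely, if we accept, the same three facts give
\[
\GW(\mu,\nu)\lessapprox t'+n^{-1/4}+\rho_n^\circ(2t')\lessapprox\rho_n(t)+n^{-2/(d+2)}.
\]
Finally, $n^{-2/(d+2)}$ is at most $n^{-1/4}$ if $d\le6$, and at most $n^{-3/(2d)}$ if $d\ge6$. So it is absorbed in $\rho_n(t)$. \qed

\section{Proof of Corollary \ref{cor:CI}}\label{sec:CI}
(i). For each $t\le r$, Proposition \ref{prop:test} and Section \ref{sec:GWupper} provide a test of $w\le t$ against $w\ge\ell^C\rho_n(t)$ whose errors are at most $1/n$. Run these tests at $t_j=2^{-j}r$ for $0\le j\le\lceil\log_2n\rceil$. Let $\hat U$ be the smallest value of $\ell^C\rho_n(t_j)$ among the accepted $t_j$, with $\hat U=\infty$ if there is none. With probability $1-O(\ell/n)$, no test errs, and then $w\le\hat U$. If in addition $w\le r$, the smallest $t_j\ge w$ is accepted. It satisfies $\rho_n(t_j)\lesssim\rho_n(w)$, because $\rho_n(1/n)\lesssim\rho_n(0)$. Thus $\hat U\lessapprox\rho_n(w)$ in this case.

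Let $\hat I$ be the intersection of $[0,\hat U]$ with the convex hull of
\[
\big\{v\ge0:|\sfD(\hat\mu_n,\hat\nu_n)-v|\le C'(r\wedge v^{1-\alpha}r^\alpha)\big\}.
\]
By \eqref{eq:plugin}, this set contains $w$ with probability at least $0.96$ if $C'$ is large. Its diameter is always at most $2C'r$, which is $\lesssim\rho_n(w)$ for $r\le w\le4C'r$. If $w>4C'r$ and the set contains $w$, then all its elements exceed $w/2$, and its diameter is $\lesssim w^{1-\alpha}r^\alpha$. This proves (i).

(ii). Let $\eps=\eps_n^*(t)/2$, and reject when $\hat I$ meets $[t+\eps,\infty)$. This test has type II error at most $0.05$. Since $\eps<\eps_n^*(t)$, it must reject with probability more than $1/4$ at some pair with $w\le t$. At that pair, $\hat I$ also contains $w$ with probability at least $0.95$. The claim follows from the lower bounds in Theorems \ref{thm:W} and \ref{thm:GW}. \qed

\end{document}
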